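\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sub}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Braided categories of finite representation type]
{Braided Tensor Categories of Finite Representation Type}
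\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $0$, we determine the
braided finite tensor categories, and the quasitriangular Hopf algebras, of
finite representation type. The non-semisimple ones correspond to braided
fusion categories with a transparent invertible object of self-braiding $-1$.
\end{abstract}

\maketitle

\section*{Introduction}

A basic problem on finite-dimensional Hopf algebras, and on finite tensor
categories, is to find those with only finitely many indecomposable
representations. For group algebras it was solved by Higman \cite{H}, and for
cocommutative Hopf algebras by Farnsteiner and Voigt \cite{FV}.

In characteristic $0$ the problem has been studied mainly by means of quivers.
Liu and Li \cite{LL} classified the pointed Hopf algebras of finite
corepresentation type; Huang, Liu and Ye \cite{HLY} treated pointed tensor
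categories; and Huang and Liu \cite{HL} studied braidings in the pointed case.
More recently, Yu, Li and Liu \cite{YLL} considered Hopf algebras with the dual
Chevalley property, and Yu \cite{Y} classified the integral tensor categories of
finite representation type with the Chevalley property. All these works assume
that tensor products of simple objects are semisimple. For symmetric finite
tensor categories this holds by Deligne's theorem \cite{D}. For braided ones it
already fails for the small quantum group $u_q(\mathfrak{sl}_2)$.

Here we solve the problem for all braided finite tensor categories in
characteristic $0$, and hence for all quasitriangular Hopf and quasi-Hopf
algebras. We assume neither the Chevalley property, nor integrality, nor a
pivotal structure. Moreover, it is enough that the principal block has finite
representation type. The problem without a braiding is not settled here.

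The socle of the projective cover $P$ of the unit object is invertible, and its
self-braiding is a sign. In Section 2 we use the Hopf pairing on the coend to
show that this sign is $+1$ when the M\"uger center is semisimple
(Theorem \ref{sign}).

If the sign is $+1$ and the unit is periodic, then a count of stable morphisms
shows that the tensor powers of $\rad P/\mathrm{soc}\,P$ have infinitely many
indecomposable summands (Lemma \ref{count}). We apply this after
de-equivariantizing by the odd part of the M\"uger center. It follows that in
finite representation type $P$ is transparent and has length at most $2$
(Theorem \ref{two}).

In Section 4 we recover the whole category from its de-equivariantization. This
gives a bijection between the non-semisimple braided finite tensor categories of
finite representation type and what we call fermionic data (Theorem \ref{main}).
Section 5 translates the result: a non-semisimple quasitriangular Hopf algebra
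has finite representation type exactly when it is a Drinfeld twist of a
bosonization of $k[x]/(x^2)$ by a semisimple one.

\section{Preliminaries}

The field $k$ is algebraically closed of characteristic $0$. Our reference for
tensor categories is \cite{EGNO}. Associativity constraints are omitted.

\begin{sub}
Let $\C$ be a finite tensor category. Its projective objects are the same as its
injective objects, and they are stable under duality and under tensoring with
any object. Let $\pi\colon P\to\one$ be the projective cover of the unit. The
socle $\sigma$ of $P$ is invertible, and $\C$ is called unimodular if
$\sigma\cong\one$. See \cite[4.2, 6.1, 6.4]{EGNO}. The category is semisimple if
and only if $P=\one$. Otherwise $\sigma\subseteq\rad P$, and we call
$\rad P/\sigma$ the heart of $P$.

The principal block is the block containing $\one$. The category, or a block,
has finite representation type if it has finitely many isoclasses of
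indecomposable objects. We write $\Omega$ for the syzygy functor, and $\sHom$
for morphisms modulo those factoring through a projective object. The unit is
periodic if $\Omega^n\one\cong\one$ for some $n\ge1$.
\end{sub}

\begin{sub}\label{delta}
From now on $\C$ has a braiding $c$. Put $m_{X,Y}=c_{Y,X}c_{X,Y}$. The
centralizer $\mathcal D'$ of a subcategory $\mathcal D$ consists of the objects
$X$ with $m_{X,Y}=\id$ for all $Y\in\mathcal D$. The M\"uger center is $\E=\C'$,
and its objects are called transparent. It is closed under subquotients, tensor
products and duals. Let $t(X)$ be the largest transparent subobject of $X$.

The Drinfeld morphism is a natural isomorphism $X\cong X^{**}$. Its trace is
\[
\delta(X)=\ev_X\circ c_{X,X^*}\circ\coev_X\in k .
\]
The function $\delta$ is additive on short exact sequences, by
\cite[Proposition 4.7.5]{EGNO}. If $\delta(X)\ne0$, then $\one$ is a direct
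summand of $X\ot X^*$. Hence $\delta$ vanishes on projective objects when $\C$
is not semisimple. For an invertible $X$, the braiding $c_{X,X}$ is a scalar,
called the self-braiding of $X$, and $\delta(X)$ is its inverse.
\end{sub}

The next fact is known; compare the description of the Radford isomorphism in
\cite[8.10]{EGNO}. We give a direct proof.

\begin{lem}\label{transp}
The object $\sigma$ is transparent. In particular its self-braiding is $\pm1$.
\end{lem}

\begin{proof}
Let $Q$ be projective. Given $f\colon Q\to\one$ and $g\colon\sigma\to Q$, lift
$f$ to $\tilde f\colon Q\to P$. Then $\tilde fg$ is a scalar $\beta(f,g)$ times
the inclusion $\sigma\subseteq P$. A non-surjective map $Q\to P$ kills the socle
of $Q$, so $\beta(f,g)$ does not depend on the lift. By decomposing $Q$ we see
that $\beta$ is a perfect pairing between $\Hom(Q,\one)$ and $\Hom(\sigma,Q)$.
It satisfies $\beta(fh,g)=\beta(f,hg)$ for every endomorphism $h$ of $Q$.

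Let $X$ be simple and $Y=X^*\cong{}^*X$. Then $m_{\sigma,X}$ is a scalar
$\kappa$. The spaces $\Hom(Y\ot X,\one)$ and $\Hom(\one,Y\ot X)$ are
one-dimensional, spanned by $\ev_X$ and by some $v$. We have
$\ev_X\circ m_{Y,X}=\theta\,\ev_X$ with $\theta\ne0$. Dualizing, and using
$X^{**}\cong X$, we get $m_{Y,X}\circ v=\theta v$.

Let $p\colon R\to Y$ be the projective cover, and take $Q=R\ot X$. Then
$\Hom(Q,\one)\cong\Hom(R,Y)$ is spanned by $\ev_X(p\ot\id)$, on which $m_{R,X}$
acts by $\theta$. So $\Hom(\sigma,Q)\cong\Hom(\sigma\ot Y,R)$ is
one-dimensional too, spanned by $(j\ot\id)(\id_\sigma\ot v)$ for some
$j\colon\sigma\ot Y\to R$. Since
$m_{\sigma\ot Y,X}=\kappa\,(\id_\sigma\ot m_{Y,X})$, the map $m_{R,X}$ acts on
this space by $\kappa\theta$. The pairing $\beta$ now gives $\kappa=1$.

Thus $m_{\sigma,X}$ is unipotent for every object $X$. It has finite order,
because $\sigma$ has. Hence it is the identity.
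\end{proof}

\begin{sub}\label{deligne}
By Deligne's theorem (\cite{D}, see also \cite[9.11]{EGNO}), $\E$ is the
category of modules over $kG\ltimes\Lambda W$. Here $G$ is a finite group, $W$
is a finite-dimensional $G$-module, and the symmetry is given by the sign rule
for a central element $z\in G$ with $z^2=1$ which acts on $W$ by $-1$.

Let $K=\Lambda(W^*)$, with $W$ acting by contractions. This is a commutative
algebra in $\E$. It is the module coinduced from the trivial $G$-module, so
$V\ot K$ is the injective hull in $\E$ of a simple object $V\in\E$. A non-zero
ideal of $K$ which is stable under contractions contains $1$. So $K$ is a simple
algebra in $\E$, and hence in $\C$.

Let $\C_K$ be the category of $K$-modules in $\C$, with tensor product $\ot_K$.
A simple algebra in a finite tensor category is exact, by Coulembier,
Stroi\'nski and Tubbenhauer \cite{CST}. The local modules over an indecomposable
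commutative exact algebra form a braided finite tensor category, by Shimizu and
Yadav \cite{SY}. As $K$ is transparent, all its modules are local. Therefore
$\C_K$ is a braided finite tensor category, and
\[
F=K\ot-\colon\ \C\longrightarrow\C_K
\]
is an exact faithful braided tensor functor. Its right adjoint is the forgetful
functor $U$. Since $U$ is exact, $F$ preserves projective objects.
\end{sub}

\begin{lem}\label{deq}
The M\"uger center of $\C_K$ is semisimple, and $F(t(X))=t(F(X))$ for every
$X\in\C$.
\end{lem}

\begin{proof}
We have $M\ot_KF(X)=M\ot X$, and every $K$-module is a quotient of a free one.
Hence $M\in\C_K$ is transparent if and only if $U(M)\in\E$. The $K$-modules in
$\E$ are the modules over the skew group algebra of $G$ with the Clifford algebra
of $W\oplus W^*$, and this algebra is semisimple.

Clearly $F(t(X))\subseteq t(F(X))$. If $M\subseteq K\ot X$ is transparent, then
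the adjoint map $K^*\ot M\to X$ has transparent image. So
$M\subseteq K\ot t(X)$.
\end{proof}

\section{Categories with semisimple M\"uger center}

In this section we determine the sign in Lemma \ref{transp} when $\E$ is
semisimple. For trivial $\E$ the result is known, since $\C$ is then
factorizable \cite{S2} and hence unimodular \cite{ENO}. The point here is that
$\E$ may contain objects of self-braiding $-1$.

\begin{thm}\label{sign}
If the M\"uger center of $\C$ is semisimple, then $\sigma$ has
self-braiding $1$.
\end{thm}

The proof uses the coend of $\C$, whose properties we recall first.

\begin{sub}\label{coend}
Let $L=\int^XX^*\ot X$, with structure maps $i_X\colon X^*\ot X\to L$. It is a
Hopf algebra in $\C$, with product $\mu$, coproduct $\Delta$ and invertible
antipode $S$. We need the following facts.

(a) The maps $m_{X,Y}$ define a Hopf pairing $\omega\colon L\ot L\to\one$, which
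satisfies
\begin{equation}\label{sym}
\omega\circ c_{L,L}=\omega\circ(S\ot S).
\end{equation}
See \cite[5.2]{KL} and \cite[Section 3]{S2}. Its left and right kernels $N_l$
and $N_r$ are Hopf ideals.

(b) The center $\Z(\C)$ is the tensor category of right $L$-modules in $\C$. The
braiding and its reverse give two copies $\C_+$ and $\C_-$ of $\C$ in $\Z(\C)$.
On one of them $L$ acts trivially. On the other it acts through the canonical
coaction $X\to X\ot L$ and $\omega$. See \cite[Section 3]{S2}. In particular
$N_r$ acts by zero on both.

(c) The M\"uger center of $\Z(\C)$ is trivial, and $\mathcal D''=\mathcal D$ for
every tensor subcategory $\mathcal D$ of $\Z(\C)$
\cite[Theorems 1.1 and 4.9]{S2}.

(d) A Hopf algebra in $\C$ has a non-zero left integral, defined on an
invertible object. Such an integral pairs non-trivially with a non-zero left or
right integral of the dual Hopf algebra \cite{BKLT}. For $L$ the integral is a
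map $\Lambda\colon D\to L$, where $D$ is $\sigma$ or $\sigma^*$ according to
convention \cite[Section 6]{S1}.

By Lemma \ref{transp}, $D$ is transparent, and it has the same self-braiding
$b=\pm1$ as $\sigma$.
\end{sub}

\begin{lem}\label{antipode}
The integral $\Lambda$ is two-sided, and $S\circ\Lambda=b\Lambda$.
\end{lem}

\begin{proof}
Dinaturality of $i$ with respect to the braiding gives the braided commutativity
of $L$ (see \cite[9.4]{M}):
\[
\mu\circ(i_X\ot\id_L)=\mu\circ(\id_L\ot i_X)\circ\gamma .
\]
Here $\gamma\colon X^*\ot X\ot L\to L\ot X^*\ot X$ moves $L$ past $X$ and past
$X^*$ by crossings of opposite signs. Compose with $\id\ot\Lambda$. As $D$ is
transparent, the signs of the crossings no longer matter, and we get
$\mu(\id\ot\Lambda)=\mu(\Lambda\ot\id)c_{L,D}$. So $\Lambda$ is two-sided.

Like every left integral, $\Lambda$ satisfies
\[
(\mu\ot\id)(S\ot\Delta\Lambda)=(\id\ot\mu)(c_{L,L}\ot\id)(\id\ot\Delta\Lambda).
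\]
Indeed, both sides compute $(S(h_1)\ot1)\Delta(h_2\Lambda)$ in the braided
tensor product algebra $L\ot L$. By \ref{coend}(d) there is
$\lambda\colon L\to D$ with $(\id\ot\lambda)\Delta=1\ot\lambda$ and
$\lambda\Lambda=\id_D$. Compose the identity above with $\id\ot\lambda$ on the
left and with $\Lambda\ot\id_D$ on the right. The left hand side becomes
$S\Lambda\ot\id_D$. Since $\Lambda$ is a right integral, the right hand side
becomes $(\Lambda\ot\id_D)c_{D,D}=b\Lambda\ot\id_D$.
\end{proof}

\begin{lem}\label{nonzero}
If $\E$ is semisimple, then $\omega\circ(\Lambda\ot\Lambda)\ne0$.
\end{lem}

\begin{proof}
In this proof centralizers are taken in $\Z(\C)$. Let $\mathcal D$ be the tensor
subcategory generated by $\C_+$ and $\C_-$. By \ref{coend}(b), $N_r$ acts by
zero on $\mathcal D$. By definition $\C_+'=\C_-$ and $\C_-'=\C_+$, so
$\mathcal D'=\C_+\cap\C_-=\E$. Hence $\mathcal D=\E'$, by \ref{coend}(c).

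The coend $L_\E$ of $\E$ acts naturally on every object $Z$ of $\Z(\C)$ through
the double braiding, and this action is trivial exactly when $Z\in\E'$. As $\E$
is a symmetric fusion category, $L_\E$ has an integral $\one\to L_\E$ with
counit $1$. It is the Kirby element divided by $\dim\E$, see \cite{KL}. This
integral acts as a natural idempotent $e_Z$ whose image lies in $\E'$.

Let $J$ be the injective hull in $\Z(\C)$ of the trivial $L$-module $D\in\E$.
Then $J$ is indecomposable and $e_J$ is the identity on $D$. So $e_J=\id$, and
$J\in\mathcal D$.

Now $\Lambda$ embeds $D$ in the right regular module $L$. Hence there is a
module map $\varphi\colon L\to J$ with $\varphi\Lambda\ne0$. It kills $N_r$,
since $N_r$ acts by zero on $J$. So $\Lambda$ has non-zero image in $L/N_r$. By
\eqref{sym} and Lemma \ref{antipode} it also has non-zero image in $L/N_l$.
These two images are integrals of two Hopf algebras which $\omega$ puts in
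duality. The assertion follows from \ref{coend}(d).
\end{proof}

\begin{sub}
\textbf{Proof of Theorem \ref{sign}.} By \eqref{sym} and Lemma \ref{antipode},
\[
b\,\omega(\Lambda\ot\Lambda)=\omega\,c_{L,L}(\Lambda\ot\Lambda)
=\omega(S\Lambda\ot S\Lambda)=b^2\,\omega(\Lambda\ot\Lambda).
\]
Lemma \ref{nonzero} gives $b=1$. \qed
\end{sub}

\section{The projective cover of the unit}

The purpose of this section is to describe $P$ when the principal block has
finite representation type. We keep the notation of \ref{deligne}.

\begin{thm}\label{two}
Let $\C$ be a non-semisimple braided finite tensor category whose principal
block has finite representation type. Then $\C_K$ is semisimple, $\dim W=1$, and
$P=\Lambda W$. In particular $P$ is transparent of length $2$, and $\sigma=W$
has self-braiding $-1$.
\end{thm}

We prepare two lemmas. The first one tensors an exact sequence attached to $P$
with other objects and detects trivial summands by traces. For group algebras
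this idea goes back to Auslander and Carlson \cite{AC} and to Benson and Carlson
\cite{BC}.

\begin{lem}\label{count}
Let $\C$ be a non-semisimple braided finite tensor category. Assume that $\one$
is periodic and that $\sigma$ has self-braiding $1$. Let $Y$ be the heart of
$P$. Then infinitely many isoclasses of indecomposable objects occur as direct
summands of the powers $Y^{\ot n}$.
\end{lem}

\begin{proof}
Put $V=P/\sigma=\Omega^{-1}\sigma$, and consider the exact sequence
\[
0\longrightarrow Y\longrightarrow V\stackrel{p}{\longrightarrow}\one
\longrightarrow0 .
\]
The map $p$ does not factor through a projective object. Otherwise it would lift
to an epimorphism $V\to P$, whereas $V$ is shorter than $P$.

The isoclasses of the objects $\Omega^i(\sigma^{\ot j})$ form a finite group
$\Pi$ under the tensor product of the stable category. For $M\in\C$ put
\begin{align*}
h(M)&=\sum_{X\in\Pi}\dim\sHom(X,M),\\
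r(M)&=\sum_{X\in\Pi}\operatorname{rank}\big(\sHom(X,V\ot M)\to\sHom(X,M)\big),
\end{align*}
where the map is induced by $p\ot\id_M$. Both functions are additive on direct
sums, and they do not change when $M$ is tensored with an element of $\Pi$.
Taking $X=V$ shows that $r(\one)\ge1$. Tensor the sequence with $M$, and sum the
long exact sequences of $\sHom(X,-)$ over $X\in\Pi$. This gives
\[
h(Y\ot M)=\big(h(\Omega M)-r(\Omega M)\big)+\big(h(V\ot M)-r(M)\big)
=2h(M)-2r(M).
\]
Take $M=Y^{\ot n}$, divide by $2^{n+1}$, and sum over $n$. Since $h\ge0$, we
obtain
\begin{equation}\label{series}
\sum_{n\ge0}2^{-n}\,r(Y^{\ot n})\le h(\one).
\end{equation}

In the Grothendieck ring $[Y]=[P]-[\one]-[\sigma]$. By \ref{delta}, $\delta$
vanishes on the ideal of projective classes and equals $1$ on all powers of
$\sigma$. Hence
\[
\delta(Y^{\ot n})=(-2)^n .
\]

Suppose that only $M_1,\dots,M_s$ occur as indecomposable summands of the powers
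of $Y$, and put $a=\sum_i|\delta(M_i)|$. (The absolute values refer to a fixed
embedding into $\mathbb C$ of the field generated by these finitely many
numbers.) For each $n$, some $M_i$ with $\delta(M_i)\ne0$ has multiplicity at
least $2^n/a$ in $Y^{\ot n}$. As $\one$ is a summand of $M_i\ot M_i^*$, it is a
summand of $Y^{\ot n}\ot(Y^{\ot n})^*$ with multiplicity at least $4^n/a^2$.

The indecomposable projective object $P^*$ has top $\sigma^*$. So
$P^*\cong\sigma^*\ot P$ and $Y^*\cong\sigma^*\ot Y$. Therefore
\[
r(Y^{\ot 2n})=r\big(Y^{\ot n}\ot(Y^{\ot n})^*\big)\ge4^n/a^2
\]
for all $n$. This contradicts \eqref{series}.
\end{proof}

We shall apply Lemma \ref{count} to $\C_K$. The algebra $K$ is not separable
when $W\ne0$, so an object of $\C_K$ need not be a summand of a free module. The
second lemma shows that the objects we need are such summands.

Let $\mathcal N$ be the class of objects of $\C$ whose non-projective
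indecomposable summands all lie in the principal block.

\begin{lem}\label{summand}
Assume that $\C_K$ is not semisimple, and let $Y_K$ be the heart of the
projective cover $P_K$ of its unit. Then every $Y_K^{\ot n}$ is a direct summand
of $F(X)$ for some $X\in\mathcal N$.
\end{lem}

\begin{proof}
Since $F(P)$ is projective, we can write $F(P)=P_K\oplus Q$ in such a way that
$F(\pi)$ vanishes on $Q$. Then $F(\rad P)=\rad P_K\oplus Q$. The socle
$\sigma_K$ of $P_K$ is transparent by Lemma \ref{transp}, and $t(P_K)$ is
semisimple by Lemma \ref{deq}. So $t(P_K)=\sigma_K$. Putting $R=t(P)$, we get
from Lemma \ref{deq} that
\[
F(R)=\sigma_K\oplus t(Q)\subseteq F(\rad P).
\]
Hence $R\subseteq\rad P$, and $N=\rad P/R$ satisfies
\[
F(N)\cong Y_K\oplus Q/t(Q).
\]
It remains to show that $N^{\ot n}\in\mathcal N$.

The indecomposable object $\sigma^{\ot i}\ot P$ links $\sigma^{\ot i}$ with
$\sigma^{\ot(i+1)}$, so all powers of $\sigma$ lie in the principal block. If a
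simple object $V\in\E$ lies in the principal block, then so does the
indecomposable object $V\ot K$. By induction, so does
$\sigma^{\ot i}\ot K^{\ot j}$ for all $i,j$. Now $R\in\E$ has socle $\sigma$, so
it embeds in $\sigma\ot K$. Thus every $R^{\ot i}$ lies in the principal block.

If two terms of a short exact sequence lie in $\mathcal N$, then so does the
third. This is because projective objects are injective, and the sequence is the
direct sum of its block components. We have exact sequences
\[
0\to\rad P\to P\to\one\to0,\qquad 0\to R\to\rad P\to N\to0 .
\]
They show that $N\ot X\in\mathcal N$ whenever $X$ and $R\ot X$ lie in
$\mathcal N$. By induction on $n$ we get $N^{\ot n}\ot R^{\ot i}\in\mathcal N$
for all $n,i\ge0$.
\end{proof}

\begin{sub}
\textbf{Proof of Theorem \ref{two}.} The objects $\Omega^n\one$ are
indecomposable and lie in the principal block, so $\one$ is periodic.

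Suppose that $\C_K$ is not semisimple. Its unit is periodic too, because $F$ is
exact and preserves projective objects. By Lemma \ref{deq} and
Theorem \ref{sign}, $\sigma_K$ has self-braiding $1$. The class $\mathcal N$
contains finitely many isoclasses of indecomposable objects. So by
Lemma \ref{summand} only finitely many indecomposable objects occur in the
powers of $Y_K$. This contradicts Lemma \ref{count} for $\C_K$.

Thus $\C_K$ is semisimple. Then $K\ot P\to K$ splits, and $K$ is projective in
$\C$. Its dual $\Lambda W$ is projective with top $\one$, so $P=\Lambda W$. It
follows that the projective objects of $\E$ are projective in $\C$, and that
$\Omega^n\one$ is the $n$-th syzygy of $k$ over $kG\ltimes\Lambda W$. Its top is
the symmetric power $S^nW$, by the Koszul resolution. Periodicity forces
$\dim W=1$. Finally, $z$ acts by $-1$ on $\sigma=W$. \qed
\end{sub}

\begin{rem}
Theorem \ref{two} fails in characteristic $p\ge3$. The group algebra of
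$\mathbb Z/p$ and its Drinfeld double are quasitriangular of finite
representation type, and in both cases $P$ has length $p$.
\end{rem}

\section{Fermionic data and the classification}

In this section we describe all the blocks, together with the tensor product and
the braiding, in terms of semisimple data.

\begin{defn}
A \emph{fermionic datum} $(\A,\sigma)$ over $k$ consists of

(i) a braided fusion category $\A$; and

(ii) a transparent invertible object $\sigma\in\A$ with
$c_{\sigma,\sigma}=-1$.

\noindent Two data $(\A,\sigma)$ and $(\A_1,\sigma_1)$ are equivalent if some
braided equivalence $\A\to\A_1$ sends $\sigma$ to an object isomorphic to
$\sigma_1$. We do not require $\sigma\ot\sigma\cong\one$.
\end{defn}

\begin{sub}\label{model}
Given a fermionic datum, let $\C(\A,\sigma)$ be the category of pairs $(X,x)$,
where $X\in\A$ and $x\colon\sigma\ot X\to X$ satisfies $x(\id_\sigma\ot x)=0$.
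The tensor product of $(X,x)$ and $(Y,y)$ is $X\ot Y$ with the map
\[
x\ot\id_Y+(\id_X\ot y)(c_{\sigma,X}\ot\id_Y).
\]
In other words, $\C(\A,\sigma)$ is the category of modules over the exterior
Hopf algebra $\one\oplus\sigma$ in $\A$. This Hopf algebra is transparent and
cocommutative, so the braiding of $\A$ makes $\C(\A,\sigma)$ a braided finite
tensor category.

For $(X,x)$, let $X_0\subseteq X$ be the subobject with $\Ker x=\sigma\ot X_0$.
Write $X=X_0\oplus X_1$ and $X_0=\operatorname{Im}x\oplus X_2$. Then $(X,x)$ is
the direct sum of $(X_2,0)$ and the free module $X_1\oplus(\sigma\ot X_1)$.
Hence the indecomposable objects are the simple objects $(V,0)$ and their
projective covers $V\oplus(\sigma\ot V)$, where $V$ is simple in $\A$. So
$\C(\A,\sigma)$ is non-semisimple and of finite representation type.
\end{sub}

\begin{thm}\label{main}
For a non-semisimple braided finite tensor category $\C$ the following are
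equivalent.

\textup{(i)} The principal block of $\C$ has finite representation type.

\textup{(ii)} $\C$ has finite representation type.

\textup{(iii)} $\C$ is braided equivalent to $\C(\A,\sigma)$ for a fermionic
datum $(\A,\sigma)$.

\noindent Moreover, $(\A,\sigma)\mapsto\C(\A,\sigma)$ is a bijection from the
equivalence classes of fermionic data to the braided equivalence classes of such
categories.
\end{thm}

For the proof of (i)$\Rightarrow$(iii) we construct a monoidal coaugmentation of
the comonad $FU$. It plays the role of the projection in the theorem of Radford
and Majid; compare \cite[Section 5]{BLV}.

\begin{sub}\label{comonad}
Assume (i), and put $\A=\C_K$. By Theorem \ref{two}, $(\A,F(\sigma))$ is a
fermionic datum. From here to the end of \ref{pfmain}, tensor products of
objects of $\A$ are taken in $\A$.

The functor $T=FU$ is a comonad on $\A$, with counit $\varepsilon$ and
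comultiplication $\Delta$. It is lax monoidal and braided, with structure maps
\[
T_2\colon T(X)\ot T(Y)\longrightarrow T(X\ot Y),
\]
and $\varepsilon$ and $\Delta$ are monoidal. Since $F$ is exact and faithful,
Beck's theorem identifies $\C$ with the category of $T$-coalgebras. The tensor
product of coalgebras is defined by $T_2$, and their braiding is that of $\A$.

The commutative algebra $T(\one)$ is the tensor square of $K$ in $\C$, and
$\varepsilon_\one$ is the multiplication of $K$. Let $w$ span $W^*$. The ideal
$I=\Ker\varepsilon_\one$ is generated by $w\ot1-1\ot w$. Thus
$I\cong F(\sigma)^*$ and $I^2=0$. For $X\in\A$, the map $\varepsilon_X$ is the
action of $K$ on $X$, and it is obtained from $\varepsilon_\one$ by tensoring
with $X$ over the second copy of $K$. So $T_2$ induces a natural isomorphism
\[
I\ot X\cong\Ker\varepsilon_X .
\]
Under this identification, $T_2$ restricted to $\Ker\varepsilon_X\ot T(Y)$ is
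$\id\ot\varepsilon_Y$. Its restriction to $T(X)\ot\Ker\varepsilon_Y$ is
$\varepsilon_X\ot\id$ followed by $c_{X,I}\ot\id_Y$.

For $J\in\A$, the natural maps
\[
X_1\ot\cdots\ot X_n\longrightarrow J\ot X_1\ot\cdots\ot X_n
\]
form the Davydov--Yetter complex of $\A$ with coefficients in $J$, where $J$ is
made central by the braiding. As $\A$ is a fusion category in characteristic
$0$, this complex has no cohomology in positive degrees. This is Ocneanu
rigidity with coefficients \cite[Corollary 3.18]{GHS}.
\end{sub}

\begin{lem}\label{section}
There is a monoidal natural transformation $\eta\colon\mathrm{Id}_\A\to T$ with
$\varepsilon\eta=\id$ and $\Delta\eta=T(\eta)\eta$.
\end{lem}

\begin{proof}
Since $\A$ is semisimple, $\varepsilon$ has a natural section $\eta$. Its
component at $\one$ is the unit of $T(\one)$, because $I\not\cong\one$. The
difference
\[
f_{X,Y}=T_2(\eta_X\ot\eta_Y)-\eta_{X\ot Y}
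\]
is killed by $\varepsilon$, so it takes values in $I\ot X\ot Y$. By
\ref{comonad}, the associativity of $T_2$ gives
\[
f_{X,Y}\ot\id_Z+f_{X\ot Y,Z}
=(c_{X,I}\ot\id)(\id_X\ot f_{Y,Z})+f_{X,Y\ot Z}.
\]
Thus $f$ is a $2$-cocycle with coefficients in $I$. Adding a natural map
$X\to I\ot X$ to $\eta$ changes $f$ by the coboundary of that map. So we can
choose $\eta$ with $f=0$, that is, monoidal.

Now $\Delta\eta$ and $T(\eta)\eta$ are monoidal transformations
$\mathrm{Id}_\A\to T^2$. Each of them gives $\eta$ when composed with
$\varepsilon_{T(X)}$ or with $T(\varepsilon_X)$. So their difference $g_X$ takes
values in
\[
\Ker\varepsilon_{T(X)}\cap\Ker T(\varepsilon_X)=I\ot I\ot X .
\]
Comparing the two monoidality conditions, again by \ref{comonad}, we get
\[
g_{X\ot Y}=g_X\ot\id_Y+(c_{X,I\ot I}\ot\id)(\id_X\ot g_Y).
\]
So $g$ is a $1$-cocycle, and hence the coboundary of a map $\one\to I\ot I$.
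Such a coboundary is zero by the naturality of the braiding. Therefore $g=0$.
\end{proof}

\begin{sub}\label{pfmain}
\textbf{Proof of Theorem \ref{main}.} We saw (iii)$\Rightarrow$(ii) in
\ref{model}, and (ii)$\Rightarrow$(i) is clear. Assume (i), and take $\eta$ as
in Lemma \ref{section}, so that $T(X)=X\oplus(I\ot X)$. We claim that
\begin{equation}\label{prim}
\Delta_X=\eta_{T(X)}+T(\eta_X)\quad\text{on }\ I\ot X .
\end{equation}
For $X=\one$, the difference of the two sides is killed by both counits. So it
is a map $I\to I\ot I$, and it is zero since $I\not\cong\one$. In general, the
inclusion $I\ot X\to T(X)$ is the restriction of $T_2(\id\ot\eta_X)$. The three
transformations $\Delta$, $\eta_{T(-)}$ and $T(\eta)$ from $T$ to $T^2$ are
monoidal, and they agree after composition with $\eta_X$. So \eqref{prim}
follows from the case $X=\one$.

A map $\rho\colon X\to T(X)$ with $\varepsilon\rho=\id$ has the form
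$\rho=\eta_X+y$ with $y\colon X\to I\ot X$. By Lemma \ref{section},
\eqref{prim} and the naturality of $\eta$,
\[
T(\rho)\rho-\Delta_X\rho=(\id_I\ot y)y .
\]
So $T$-coalgebras are the pairs $(X,y)$ with $(\id_I\ot y)y=0$. As $\eta$ is
monoidal, \ref{comonad} shows that the tensor product of $(X,y)$ and $(X',y')$
carries the map
\[
y\ot\id+(c_{X,I}\ot\id)(\id\ot y').
\]
Replacing $y$ by its adjoint $F(\sigma)\ot X\to X$, we obtain a braided
equivalence $\C\simeq\C(\A,F(\sigma))$. This proves (iii).

Equivalent data clearly give equivalent categories. Conversely, $\A$ is the
subcategory of semisimple objects of $\C(\A,\sigma)$, and $\sigma$ is the socle
of the projective cover of the unit. So the category determines the datum. \qed
\end{sub}

\begin{cor}\label{blocks}
Let $\C$ be a non-semisimple braided finite tensor category of finite
representation type.

\textup{(i)} Tensor products of simple objects are semisimple, and no simple
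object is projective.

\textup{(ii)} The Gabriel quiver of each block is an oriented cycle of even
length, and the relations are all the paths of length $2$.

\textup{(iii)} $\C$ is not unimodular, and its M\"uger center is not semisimple.
\end{cor}

\begin{proof}
Everything except the parity in (ii) is contained in \ref{model} and
Theorem \ref{two}. The cycles are the orbits of $\sigma\ot-$ on the simple
objects $V$ of $\A$. We have $\delta(\sigma\ot V)=-\delta(V)$, and
$\delta(V)\ne0$ since $\A$ is semisimple \cite[Proposition 4.8.4]{EGNO}. So the
orbits have even length.
\end{proof}

\begin{cor}
\textup{(i)} If a finite tensor category is not semisimple, then the principal
block of its Drinfeld center has infinite representation type.

\textup{(ii)} For each $n$ there are, up to braided equivalence, only finitely
many braided finite tensor categories with exactly $n$ isoclasses of
indecomposable objects.
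\end{cor}

\begin{proof}
(i) The center has trivial M\"uger center. It is not semisimple, since the
forgetful functor preserves projective objects. Now use Theorem \ref{two}.

(ii) There are finitely many braided fusion categories of each rank \cite{JMNR},
and $\C(\A,\sigma)$ has twice as many indecomposable objects as $\A$.
\end{proof}

\section{Quasitriangular Hopf algebras}

We now state the classification for finite-dimensional Hopf algebras.

\begin{sub}\label{hopf}
Let $(A,R)$ be a semisimple quasitriangular Hopf algebra, and let
$\chi\colon A\to k$ be an algebra map with
\[
(\chi\ot\id)(R_{21}R)=1,\qquad(\chi\ot\chi)(R)=-1 .
\]
These conditions say that $(\Rep A,\chi)$ is a fermionic datum. Put
$g=(\chi\ot\id)(R)$, a group-like element. Let $H(A,R,\chi)$ be generated by $A$
and an element $x$, with relations
\[
x^2=0,\qquad ax=\sum\chi(a_1)\,x\,a_2\quad(a\in A).
\]
It is a Hopf algebra of dimension $2\dim A$, containing $A$ as a Hopf
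subalgebra, with
\[
\Delta(x)=x\ot1+g\ot x,\qquad\varepsilon(x)=0,\qquad S(x)=-g^{-1}x .
\]
This is Majid's bosonization \cite[9.4]{M} of $k[x]/(x^2)$. It is
quasitriangular with the same $R$, and its braided category of modules is
$\C(\Rep A,\chi)$.
\end{sub}

\begin{thm}\label{hopfthm}
A non-semisimple quasitriangular Hopf algebra $H$ has finite representation type
if and only if it is isomorphic, as a quasitriangular Hopf algebra, to a
Drinfeld twist of some $H(A,R,\chi)$. In this case the Jacobson radical $J$ of
$H$ is a Hopf ideal with $J^2=0$, and one can take $A=H/J$.
\end{thm}

\begin{proof}
A twist does not change the algebra, so the condition is sufficient by
\ref{model}. Conversely, let $H$ have finite representation type. By
Theorem \ref{main}, $\Rep H\simeq\C(\A,\sigma)$, where $\A$ is the category of
semisimple $H$-modules. In particular $J^2=0$. Since $\A$ is a tensor
subcategory, $J$ is a Hopf ideal. Let $R$ be the image of the $R$-matrix of $H$
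in $A\ot A$, where $A=H/J$, and let $\chi$ be the character of $\sigma$. Then
$\Rep H$ and $\Rep H(A,R,\chi)$ are braided equivalent. Such an equivalence
comes from a Drinfeld twist, see \cite[5.14]{EGNO}.
\end{proof}

\begin{cor}
Let $H$ be a non-semisimple quasitriangular Hopf algebra. If $H$ is unimodular,
or if $4$ does not divide $\dim H$, then the principal block of $H$ has infinite
representation type.
\end{cor}

\begin{proof}
Otherwise $H$ has finite representation type, by Theorem \ref{main}. It is then
not unimodular, by Corollary \ref{blocks}. By Theorem \ref{hopfthm},
$\dim H=2\dim A$. Since $\chi(g)=-1$, the order of $g$ is even. So $\dim A$ is
even, by the Nichols--Zoeller theorem.
\end{proof}

\end{document}
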